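\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fN}{\mathfrak{N}}
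\newcommand{\HH}{\mathrm{H}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\Gr}{Gr}

\title{Prym curves of genus seven and plane quartics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A general unramified double cover of a genus seven curve determines a Nikulin surface, an intersection of three quadrics with eight disjoint lines. We show that it also determines a plane quartic, and that the eight lines correspond to the points of a Cayley octad of this quartic. The moduli space of these Nikulin surfaces is birational to the space of identities $\det A=q_1^2+\dots+q_5^2$ between ternary quartics. It is therefore a double cover of a rational variety, and the Prym moduli space $\cR_7$ is fibered in rational varieties over the even spin moduli space of genus three. We recover the Nikulin surface as an explicit double plane built from the five conics $q_i$, and we prove a generic Torelli theorem for sums of five squares.
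\end{abstract}

\maketitle

\section{Introduction}

A Prym curve is a pair $(C,\varepsilon)$ consisting of a smooth complex curve and a line bundle of order two. In low genus such pairs are governed by the ways of writing a plane quartic $f$ as a quadratic form in conics. An expression of $f$ as a sum of three squares gives a point of order two on the Jacobian of $\{f=0\}$, hence a Prym curve of genus three. An expression as a sum of four squares gives a Prym curve of genus four. Here the four conics define a Cayley cubic and the quadratic form defines a quadric; the two surfaces meet in $C$, and the Prym variety is the Jacobian of $\{f=0\}$ (see \cite{Catanese,BS}).

In this paper we show that sums of five squares govern Prym curves of genus seven. The link passes through a K3 surface. Farkas and Verra \cite{FV12} proved that the quadrics containing a general Prym-canonical curve $C\subset\PP^5$ of genus seven cut out a \emph{Nikulin surface} $S$, which contains eight disjoint lines $N_1,\dots,N_8$. They deduced that the moduli space $\cR_7$ of Prym curves is birational to a $\PP^7$-bundle over the eleven-dimensional moduli space $\cF$ of these surfaces. In \cite{FV16} they described the degree eight cover of $\cF$ on which one line is marked. Our aim is to describe $\cF$ itself.

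\subsection{Construction}

Let $(C,\varepsilon)\in\cR_7$ be general. For each $j$ the surface $S$ contains a rational normal quintic $R_j$ having the seven lines $N_i$, $i\neq j$, as secants. These secants give seven points in the plane $\Sym^2R_j$. Their blow-up $Y_j$ is a del Pezzo surface of degree two. The diagonal of $\Sym^2R_j$ is a conic, and it determines a Schwarzenberger bundle of rank two with $c_1=0$ and $c_2=2$ (Section~\ref{sec:schwarz}). Let $E_j$ be the pullback of this bundle to $Y_j$.

Although each pair $(Y_j,E_j)$ is built from a different curve, the outcome does not depend on $j$.

\begin{theorem}\label{thm:octad}
The eight pairs $(Y_j,E_j)$ are isomorphic. The eight sets of seven points are the projections of a single Cayley octad in $\PP^3$ from each of its eight points.
\end{theorem}

A Cayley octad is the base locus of a net of quadrics, given by a symmetric $4\times4$ matrix $A$ of linear forms in three variables. The del Pezzo surface is then $w^2=\det A$, and we will see that the bundle amounts to five quadratic forms $q=(q_1,\dots,q_5)$ with
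\begin{equation}\label{eq:identity}
\det A=q_1^2+q_2^2+q_3^2+q_4^2+q_5^2 .
\end{equation}
The group $\GL_3$ acts on solutions of \eqref{eq:identity} by substitution, $\SO_5$ acts on $q$, and $g\in\GL_4$ sends $(A,q)$ to $(gAg^t,\det(g)\,q)$. Let $\cZ$ be the variety of orbits of solutions with $q$ general.

\begin{theorem}\label{thm:moduli}
The construction above is a birational map from $\cF$ to $\cZ$. In particular, $\cR_7$ is birational to a $\PP^7$-bundle over $\cZ$.
\end{theorem}

The matrix $A$ defines a plane quartic $X$ with an even theta characteristic $\theta$, that is, a point of the spin moduli space $\cS_3^+$.

\begin{corollary}\label{cor:fibration}
The space $\cF$ is birational to a double cover of the rational variety $\cS_3^+\times\PP^5$. The map $\cR_7\dashrightarrow\cS_3^+$, $(C,\varepsilon)\mapsto(X,\theta)$, is dominant, and its general fiber is a rational variety of dimension twelve.
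\end{corollary}

\begin{remark}
Our results concern general points of moduli. They do not decide whether $\cF$ or $\cR_7$ is rational. The $\PP^7$-bundle above is locally trivial in the \'etale topology, and we make no claim about the Zariski topology.
\end{remark}

\subsection{Reverse construction}

Take a general solution of \eqref{eq:identity} and let $Y$ be the surface $w^2=\det A$. In Section~\ref{sec:bundles} we attach to $A$ an orthogonal bundle $\fa$ of rank three on $Y$, with eight distinguished isotropic line subbundles $\fn_1,\dots,\fn_8$. To $q$ we attach a bundle $E$ of rank two with trivial determinant. The bundle $E\otimes\fa$ is symplectic, so the cup product
\[
\HH^1(E\otimes\fa\otimes\omega_Y)\times\HH^1(E\otimes\fa\otimes\omega_Y)\longrightarrow\HH^2(\omega_Y^{\otimes2})\simeq\CC^3
\]
is symmetric.

\begin{theorem}\label{thm:reverse}
The space $\HH^1(E\otimes\fa\otimes\omega_Y)$ has dimension six. In its projectivization, the equation $\zeta\cup\zeta=0$ defines the Nikulin surface $S$ corresponding to $(A,q)$. The eight lines of $S$ are given by the subspaces $\HH^1(E\otimes\fn_i\otimes\omega_Y)$.
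\end{theorem}

The Prym curves lying over $(A,q)$ are then the members of the linear system $|H+\frac12\sum N_i|$, where $H$ is the hyperplane class.

\subsection{Double planes}

There is also an elementary equation for $S$. For a line $\lambda\subset\PP^2$, let $B_\lambda$ be the $3\times5$ matrix of coefficients of the binary forms $q_1|_\lambda,\dots,q_5|_\lambda$. Then $\Delta_q(\lambda)=\det(B_\lambda B_\lambda^t)$ is a sextic form on the dual plane.

\begin{theorem}\label{thm:double_plane}
The Nikulin surface corresponding to a general $(A,q)$ is the minimal model of the double plane $y^2=\Delta_q$.
\end{theorem}

This equation does not involve $A$. It depends only on the tensor $\sum q_i\otimes q_i$, which is a Gram matrix of rank five for the quartic. Let $\cG$ be the space of such tensors modulo $\GL_3$. Let $\Lambda$ be the Picard lattice of a very general $S$, and let $\cK$ be the quotient of the period domain of $\Lambda^\perp$ by the full orthogonal group $\Or(\Lambda^\perp)$.

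\begin{theorem}\label{thm:torelli}
The period map of the double planes $y^2=\Delta_q$ is a birational map from $\cG$ to $\cK$, and $\cK$ is rational. A very general Gram matrix of rank five is determined up to $\GL_3$ by the abstract K3 surface $S$. Up to automorphisms, this surface carries exactly $72$ structures of a Nikulin surface of genus seven.
\end{theorem}

The number $72$ is the index of the symmetric group $S_8$ in the Weyl group of type $E_7$.

\subsection{Review of literature}

Catanese \cite{Catanese} used Cayley cubics to prove that $\cR_4$ is rational. Bruin and Sert\"oz \cite{BS} worked out the resulting correspondence with genus three over arbitrary fields of characteristic not two, and their paper was our starting point. For genus three see \cite{Bruin}.

The closest earlier work is that of Farkas and Verra \cite{FV12,FV16}. The curves $R_j$, and the fact that a Nikulin surface with a marked line amounts to seven pairs of points on $\PP^1$, are due to them. They conclude that $\cF$ has a rational cover of degree eight. Section~\ref{sec:marked} only recalls this result in the form we need. Verra \cite{Verra} proved rationality of the moduli space of Nikulin surfaces of genus eight, and the non-standard Nikulin surfaces of low genus are treated in \cite{KLV}. A quartic together with a conic also defines a K3 surface with a symplectic involution \cite{vGS}; that family is different from ours.

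Several of our tools are classical. For Cayley octads and del Pezzo surfaces we follow \cite{DO,Dolgachev}. The idea of obtaining a net of quadrics from multiplication on the first cohomology of a symplectic bundle is taken from Barth \cite{Barth}. The passage from five conics to a rank two bundle is the familiar construction of Ulrich bundles on double planes; see \cite{ST,Vacca}. The relation between an intersection of three quadrics and its discriminant double plane is studied in \cite{Mukai,MN}.

\section{Background and notation}

We work over $\CC$ and consider moduli spaces up to birational equivalence. All constructions below make sense in families, so they define rational maps. We use freely that the degree of a rational map, and whether it factors through another one, can be checked on very general fibers. Our notation is as follows:
\begin{itemize}
\item $|V|$ and $\PP V$ : the spaces of one-dimensional subspaces and quotients of a vector space $V$,
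\item $\omega_Y$, $K_Y$ : the canonical bundle and the canonical class of $Y$,
\item $V_n$ : the $\SL_2$-module of binary forms of degree $n$,
\item $\End_0$ : the bundle of traceless endomorphisms, equipped with the trace form.
\end{itemize}
A bundle and its pullback to a blow-up are often denoted by the same letter.

\subsection{Nikulin surfaces}\label{sec:nikulin}

The Nikulin lattice $\fN$ is generated by pairwise orthogonal classes $N_1,\dots,N_8$ of square $-2$ and by $\nu=\frac12\sum N_i$. Put $\Lambda=\ZZ L\oplus\fN$ with $L^2=12$. A \emph{Nikulin surface of genus seven} is a K3 surface $S$ with a primitive embedding $\Lambda\subset\Pic S$ for which $L$ is nef and the $N_i$ are smooth rational curves. The numbering of the $N_i$ is not part of the data. We write $H=L-\nu$.

We use the following facts from \cite[Theorem 0.4 and Section 1]{FV12}. The moduli space $\cF$ is irreducible of dimension $11$, and its very general member has $\Pic S=\Lambda$. For such a surface, $H$ embeds $S$ in $\PP^5$ as a complete intersection of three quadrics, and the $N_i$ become lines. The map $(S,C)\mapsto(C,\nu|_C)$, for $C\in|L|\simeq\PP^7$, is birational onto $\cR_7$.

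\subsection{Del Pezzo surfaces of degree two}\label{sec:dp}

We refer to \cite[Chapters 6 and 8]{Dolgachev} for the facts in the next two paragraphs. Let $X=\{f=0\}$ be a smooth plane quartic and let $Y$ be the double plane $w^2=f$. We identify $X$ with the ramification curve, put $h=-K_Y$, and write $\iota$ for the covering involution. Every divisor $D$ satisfies $D+\iota^*D\equiv(D\cdot h)h$. For general $X$ we have $\Aut Y=\{1,\iota\}$. There are $576$ \emph{contractions} $\pi\colon Y\to\PP^2$, each a blow-up of seven points. A contraction is determined by the class $\ell=\pi^*\cO(1)$. If $e_1,\dots,e_7$ are its exceptional curves, then the reflection in any class $\alpha$ with $\alpha^2=-2$ and $\alpha\cdot h=0$ takes $(\ell;e_1,\dots,e_7)$ to the corresponding basis for a contraction.

Symmetric $4\times4$ matrices $A$ of linear forms with $\det A=f$, up to congruence, are in bijection with the $36$ even theta characteristics of $X$. If $A$ corresponds to $\theta_A$, then the vertices of the singular quadrics in the net embed $X$ in $\PP^3$ by $\omega_X\otimes\theta_A$. The net has eight base points, none of which is a vertex. The surface $Y_A\colon w^2=\det A$ parametrizes the quadrics of the net together with a choice of ruling. This identification is compatible with $g\in\GL_4$ acting by $w\mapsto\det(g)w$.

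\begin{definition}
An \emph{octad} on $Y$ is an equivalence class of contractions, where $\ell$ and $\ell'$ are equivalent if $\ell-\ell'\in2\Pic Y$.
\end{definition}

The following lemma restates classical facts about Aronhold sets \cite[Chapter IX]{DO}.

\begin{lemma}\label{lem:octads}
Let $X$ be general.
\begin{enumerate}
\item The octad of $(\ell;e_1,\dots,e_7)$ has eight elements, namely $\ell_8=\ell$ and
\[
\ell_j=\ell+2\alpha_j,\qquad \alpha_j=2\ell-\sum_{k\neq j}e_k\qquad(1\le j\le7).
\]
\item The class $(\ell-h)|_X$ is an even theta characteristic depending only on the octad of $\ell$. Each even theta characteristic comes from exactly two octads, which are exchanged by $\iota$.
\item A matrix $A$ determines an octad $\fo_A$ on $Y_A$ with theta characteristic $\theta_A$. Its eight contractions blow up the eight projections of the base locus of the net.
\end{enumerate}
\end{lemma}

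\begin{proof}
Reflection in $\alpha_j$ takes $\ell$ to $\ell_j$, so every octad has at least eight elements. Since $\iota$ fixes $X$ pointwise, $2D|_X\equiv(D\cdot h)K_X$ for all $D$. Hence $(\ell-h)|_X$ is a theta characteristic, and it is unchanged if $\ell$ is replaced by an equivalent contraction or by $\iota^*\ell$. The contraction $\iota^*\ell=3h-\ell$ is not equivalent to $\ell$, because $h$ is not divisible by two.

Let $p$ be a base point of the net $A$. Sending a quadric with a ruling to the line of that ruling through $p$ gives a morphism $\pi_p$ from $Y_A$ to the plane of lines through $p$. The quadrics of the net containing such a line form a non-empty linear system, so $\pi_p$ is birational. It contracts a curve to each of the seven lines joining $p$ to another base point. On $X$ it is the projection of the curve of vertices from $p$, so its theta characteristic is $\theta_A$. Thus each of the $36$ even theta characteristics accounts for at least $16$ contractions. As $36\cdot16=576$, parts (1) and (2) follow.

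Seven general points of $\PP^3$ determine a net, so nets with ordered base points form an irreducible variety. For general $A$, the statement that $\pi_p$ and $\pi_{p'}$ lie in the same octad is therefore true for all pairs $p\ne p'$ or for none. There are eight points and only two octads available, so it is true for all pairs. This defines $\fo_A$. Finally, the moduli space of pairs $(Y,\ell)$ is irreducible, so monodromy is transitive on the contractions in $\fo_A$. Hence all of them are of the form $\pi_p$.
\end{proof}

\subsection{Schwarzenberger bundles}\label{sec:schwarz}

Let $P=|V_2|=\Sym^2\PP^1$ and let $Z\subset P$ be the conic of squares. For $n\ge2$, multiplication of binary forms defines a rank two bundle $\Sigma_n$ by
\begin{equation}\label{eq:schwarz}
0\to V_{n-2}\otimes\cO_P(-1)\to V_n\otimes\cO_P\to\Sigma_n\to0 .
\end{equation}
Its fiber at $b\in P$ is $V_n/bV_{n-2}$. Its restriction to $Z\simeq\PP^1$ is the bundle of first jets of $\cO_{\PP^1}(n)$, which is $\cO_{\PP^1}(n-1)^{\oplus2}$. Three of these bundles play a role.

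The bundle $\cT=\Sigma_2$ is the twisted tangent bundle $T_P(-1)$, so it does not depend on $Z$. We put $\fa=\End_0\cT\simeq(\Sym^2\cT)(-1)$. This bundle is stable and has no cohomology.

The bundle $E_Z=\Sigma_3(-1)$ is stable with $c_1=0$ and $c_2=2$. Conversely, a rank two bundle on a projective plane with these Chern classes and no sections is of the form $E_Z$ for a unique smooth conic $Z$ (see \cite{Schwarzenberger} and \cite[Chapter II, \S4.3]{OSS}).

The bundle $\Sigma_5$ describes the secants of the rational normal quintic $R\subset\PP V_5$: the secant corresponding to $b\in P$ is $N_b=\PP(V_5/bV_3)$. The quadrics containing $R$ form the submodule $I_R=V_6\oplus V_2$ of $\Sym^2V_5=V_{10}\oplus V_6\oplus V_2$.

\begin{lemma}\label{lem:cubics}
There is an isomorphism $\Psi\colon I_R\to\HH^0(\cO_P(3))$ such that $Q\in I_R$ vanishes on $N_b$ if and only if $\Psi(Q)$ vanishes at $b$.
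\end{lemma}

\begin{proof}
Restricting $Q$ to the secants gives a section of the kernel of the surjection $\Sym^2\Sigma_5\to\Sigma_{10}$. This kernel is a line bundle of degree $12-9=3$. If $Q$ vanishes on all secants, then its bilinear form vanishes on $R\times R$, so $Q=0$. Thus $\Psi$ is injective, and both spaces have dimension ten.
\end{proof}

\section{Nikulin surfaces with a marked line}\label{sec:marked}

Let $\cB=\Sym^7P/\PGL_2$. This is also the moduli space of seven unordered points and a smooth conic in a plane, and it is irreducible of dimension $11$. We recall its relation with $\cF$ from \cite{FV16}. We include proofs because we need the uniqueness statements in the next lemma.

\begin{lemma}\label{lem:curves}
Let $S\subset\PP^5$ be a Nikulin surface with $\Pic S=\Lambda$ and let $1\le j\le8$.
\begin{enumerate}
\item The only lines on $S$ are $N_1,\dots,N_8$.
\item There is a unique smooth rational quintic $R_j\subset S$ with $R_j\cdot N_i=2$ for all $i\ne j$. It spans $\PP^5$ and its class is $L-\sum_{i\neq j}N_i$.
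\item Every quadric containing $R_j$ and the lines $N_i$, $i\neq j$, contains $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $aL+\sum c_iN_i$ is the class of a line, then $\sum c_i=1-12a$ and $\sum c_i^2=6a^2+1$. The Cauchy--Schwarz inequality gives $(1-12a)^2\le8(6a^2+1)$, so $a=0$. The $c_i$ are all integers or all halves of odd integers, so $\sum c_i^2=1$ forces the class to be some $N_i$. This proves (1). It also shows that the $N_i$ are the only irreducible curves orthogonal to $L$.

Suppose that $L-\sum_{i\in I}N_i$ is effective. The degree of a curve with respect to $L$ is a non-negative multiple of $12$. A divisor in this class is therefore the sum of one irreducible curve $\Gamma$ and a divisor $\sum m_iN_i$ with $m_i\ge0$. The inequality $\Gamma^2\ge-2$ reads
\[
\sum_{i\in I}(1+m_i)^2+\sum_{i\notin I}m_i^2\le7 .
\]
Hence $L-2\nu$ is not effective. The class $L-\sum_{i\neq j}N_i$ has square $-2$ and degree five, so it is effective by Riemann--Roch. By the inequality it is the class of an irreducible curve $R_j$, necessarily smooth and rational. This curve spans $\PP^5$ because $H-R_j=\nu-N_j$ is not effective. Part (3) holds because $2H-R_j-\sum_{i\ne j}N_i=L-2\nu$.

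Any curve as in (2) has class $aL-\sum_{i\neq j}N_i-mN_j$ with $m=12(a-1)$ and $m^2=6(a^2-1)$. The only integral solution is $a=1$, $m=0$, which proves uniqueness.
\end{proof}

The seven secants $N_i$ of $R_j$ define a point $\beta(S,N_j)\in\cB$.

\begin{proposition}[Farkas--Verra \cite{FV16}]\label{prop:marked}
The map $\beta$ from the moduli space of Nikulin surfaces with a marked line to $\cB$ is birational.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:curves}(3), the quintic and its seven secants determine $S\subset\PP^5$. By Lemma~\ref{lem:curves}(1) they determine the eighth line, hence also $\nu$ and $L=H+\nu$. So $\beta$ is injective on very general points, and both spaces have dimension $11$.
\end{proof}

\section{Bundles on del Pezzo surfaces of degree two}\label{sec:bundles}

In this section $Y$ is a general del Pezzo surface of degree two. We show that the bundles $\fa$ and $E_Z$, once pulled back to $Y$, no longer depend on a particular contraction.

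\subsection{The bundle of an octad}

Fix a contraction $\pi\colon Y\to P$ with basis $(\ell;e_1,\dots,e_7)$. The section of $\cT$ vanishing at $\pi(e_k)$ gives an exact sequence
\begin{equation}\label{eq:extension}
0\to\cO_Y(e_k)\to\pi^*\cT\to\cO_Y(\ell-e_k)\to0 .
\end{equation}
It does not split, since $\cT$ is simple. The endomorphisms mapping the quotient to the subbundle form an isotropic line subbundle $\fn_k\simeq\cO_Y(2e_k-\ell)$ of $\pi^*\fa$. The filtration $\fn_k\subset\fn_k^\perp\subset\pi^*\fa$ has graded pieces $\fn_k$, $\cO_Y$, $\fn_k^{-1}$. Neither $\ell-2e_k$ nor $2\ell-4e_k$ is effective, so $\fn_k$ is the only subbundle of $\pi^*\fa$ in its isomorphism class.

\begin{proposition}\label{prop:a}
The orthogonal bundle $\pi^*\fa$ depends only on the octad of $\pi$. It has eight isotropic line subbundles $\fn_1,\dots,\fn_8$ such that the seven subbundles obtained from the contraction $\ell_j$ are the $\fn_i$ with $i\neq j$.
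\end{proposition}

\begin{proof}
The class $D=2e_k-\ell$ has $D^2=-3$ and $D\cdot h=-1$, so $\chi(\cO_Y(D))=-1$. Both $D$ and $K_Y-D$ have negative degree, so $\HH^1(\cO_Y(D))$ is one-dimensional. Thus $\pi^*\cT$ is the unique non-split extension of the form \eqref{eq:extension}.

Let $\pi_j$ be the contraction with class $\ell_j=\ell+2\alpha_j$, where $j\le7$. Its exceptional curves are $e_j$ and the $e_k+\alpha_j$ with $k\neq j$. For $k\ne j$, the sequence \eqref{eq:extension} for $\pi_j$ is
\[
0\to\cO_Y(e_k+\alpha_j)\to\pi_j^*\cT\to\cO_Y(\ell-e_k+\alpha_j)\to0 .
\]
By uniqueness, $\pi_j^*\cT\simeq\pi^*\cT\otimes\cO_Y(\alpha_j)$. Hence $\pi_j^*\fa\simeq\pi^*\fa$, compatibly with the trace forms.

The line subbundles obtained from $\pi_j$ have classes $2(e_k+\alpha_j)-\ell_j=2e_k-\ell$ for $k\neq j$, and $2e_j-\ell_j=\ell-2h$. The last class is independent of $j$, and we call the corresponding subbundle $\fn_8$. Since each of these subbundles is determined by its class, the proposition follows.
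\end{proof}

From now on we write $\fa$ for this bundle on $Y$.

\subsection{Instantons}

\begin{definition}
An \emph{instanton} on $Y$ is a rank two bundle $E$ with $\det E\simeq\cO_Y$, $c_2(E)=2$ and $\HH^0(E)=0$ which is trivial on every $(-1)$-curve.
\end{definition}

\begin{lemma}\label{lem:instantons}
For every contraction $\pi$, the assignment $Z\mapsto\pi^*E_Z$ is a bijection from a dense open set of conics to the isomorphism classes of instantons on $Y$.
\end{lemma}

\begin{proof}
An instanton is trivial on the exceptional curves of $\pi$, so it descends to the plane. By Section~\ref{sec:schwarz} it is $\pi^*E_Z$ for a unique smooth conic. Being an instanton is an open condition, so it remains to show that instantons exist.

Start with any $E=\pi^*E_Z$. It is simple, so $\Hom(E,E(-D))=0$ for every non-zero effective divisor $D$. Taking $D\in|h|$ gives $\Ext^2(E,E)=0$, so deformations of $E$ are unobstructed. For a $(-1)$-curve $\Gamma$ we have $K_Y+\Gamma\equiv-\iota^*\Gamma$, and hence $\Ext^2(E,E(-\Gamma))=0$. Therefore
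\[
\Ext^1(E,E)\to\Ext^1(E|_\Gamma,E|_\Gamma)
\]
is surjective. A general deformation of a degree zero bundle on $\PP^1$ is trivial. So a general deformation of $E$ is trivial on each of the finitely many $(-1)$-curves, and it still has no sections.
\end{proof}

In particular, $\cB$ is birational to the moduli space of triples $(Y,\ell,E)$, where $\ell$ is a contraction and $E$ is an instanton.

\subsection{Sums of five squares}

Let $Y$ be given by $w^2=f$ and suppose that $f=q_1^2+\dots+q_5^2$. Write $q_1^2+q_2^2=u_1u_2$ and $q_3^2+q_4^2=u_3u_4$, with $u_1,u_2=q_1\pm\sqrt{-1}\,q_2$ and $u_3,u_4=q_3\pm\sqrt{-1}\,q_4$. The sections
\begin{equation}\label{eq:plucker}
p_{14}=u_1,\quad p_{23}=u_2,\quad p_{34}=u_3,\quad p_{12}=u_4,\quad p_{13}=w+q_5,\quad p_{24}=w-q_5
\end{equation}
of $\cO_Y(2h)$ satisfy the Pl\"ucker relation $p_{12}p_{34}-p_{13}p_{24}+p_{14}p_{23}=0$. They have no common zero, because $X$ is smooth. They therefore define a morphism $Y\to\Gr(2,4)$. We write the pullback of the universal quotient bundle as $E_q(h)$. It comes with generating sections $s_1,\dots,s_4$ such that $s_i\wedge s_j=p_{ij}$.

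\begin{lemma}\label{lem:squares}
Every instanton on $Y$ is of the form $E_q$, where $q$ is unique up to $\SO_5$. For a general quintuple $q$ of conics, $E_q$ is an instanton and $\iota^*E_q\not\simeq E_q$.
\end{lemma}

\begin{proof}
Let $E$ be an instanton. Since $\chi(E)=0$, Serre duality shows that $E$ and $E(-h)$ have no cohomology. A fiber $F$ of $Y\to\PP^2$ is the intersection of two members of $|h|$, and the Koszul complex shows that
\[
U:=\HH^0(E(h))\to\HH^0(E(h)|_F)
\]
is an isomorphism. So $E(h)$ is globally generated and $\dim U=4$.

Trivialize $\det E$. For $s,t\in U$ write $s\wedge t=\sigma(s,t)\,w+\mu(s,t)$, where $\sigma(s,t)\in\CC$ and $\mu(s,t)$ is a conic. Take $F=\{y,\iota(y)\}$ reduced. Then $2w(y)\sigma$ is the difference of the determinant forms on the two summands of $U=E(h)_y\oplus E(h)_{\iota(y)}$, so $\sigma$ is non-degenerate. Choose a basis of $U$ with $\sigma(s_1,s_3)=\sigma(s_2,s_4)=1$ and $\sigma(s_i,s_j)=0$ for the other $i<j$. The coefficient of $w$ in the Pl\"ucker relation gives $\mu(s_1,s_3)+\mu(s_2,s_4)=0$. So the $s_i\wedge s_j$ have the form \eqref{eq:plucker}, and the rest of the relation says that $f=\sum q_i^2$. The basis is unique up to $\Sp_4$, which acts on $q$ through the surjection $\Sp_4\to\SO_5$. A change of the trivialization of $\det E$ is absorbed by scaling the basis. Conversely, if $E\simeq E_q$, then the four given sections of $E_q(h)$ form a basis of this kind. This proves the first statement.

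The quintuples for which $\sum q_i^2$ is smooth and $E_q$ is an instanton form an open set, which is non-empty by Lemma~\ref{lem:instantons}. Finally, $\iota^*E_q\simeq E_{-q}$, and $-q\notin\SO_5\cdot q$ when the $q_i$ are linearly independent.
\end{proof}

\begin{proposition}\label{prop:Z}
The assignment $(A,q)\mapsto(Y_A,\fo_A,E_q)$ identifies $\cZ$ birationally with the moduli space of triples $(Y,\fo,E)$, where $\fo$ is an octad and $E$ is an instanton. The variety $\cZ$ is irreducible, and the map $\cZ\dashrightarrow\cG$ has degree $72$.
\end{proposition}

\begin{proof}
Given a triple, use Lemma~\ref{lem:octads} to choose $A$ with $Y=Y_A$ and $\fo_A\in\{\fo,\iota^*\fo\}$. A congruence by $g$ with $\det g=-1$ exchanges the two cases, so we may assume $\fo_A=\fo$. Lemma~\ref{lem:squares} then provides $q$.

Suppose that $(A,q)$ and $(A',q')$ give isomorphic triples. An isomorphism $Y_A\to Y_{A'}$ is induced by an element of $\GL_3$ acting on the variables and fixing $w$. We may therefore assume that the triples are equal. Then $A'=gAg^t$ with $\det g=\pm1$, and equality of the octads forces $\det g=1$. By Lemma~\ref{lem:squares} we have $q'\in\SO_5\cdot q$, so the two solutions lie in one orbit.

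The space of triples is dominated by $\cB$, so it is irreducible. The scalar $\sqrt{-1}\in\GL_3$ sends $q$ to $-q$, so the orbits of $\GL_3\times\SO_5$ on general quintuples are those of $\GL_3\times\Or_5$. Hence $\cG$ is the moduli space of pairs $(Y,E)$. A general pair has no automorphisms acting non-trivially on $Y$, by Lemma~\ref{lem:squares}, and $Y$ has $72$ octads.
\end{proof}

\section{Constructing the Nikulin surface}

\subsection{Strategy of proof}

A triple $(Y,\ell,E)$ gives a Nikulin surface by Proposition~\ref{prop:marked}. We must show that this surface depends only on the octad of $\ell$. For this we express its equations in terms of the bundle $\cV=E\otimes\fa$, which depends only on the octad by Proposition~\ref{prop:a}. The main computation takes place on the plane.

\subsection{Quadrics from cup products}

Let $E=E_Z$ on $P$ and put $W=\HH^1(P,\cV)$. Serre duality identifies $W^\vee$ with $\HH^1(\cV\otimes\omega_P)$. A cubic $c\in\HH^0(\omega_P^{-1})$ defines a symmetric form on $W^\vee$ by
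\[
Q_c(\zeta,\zeta')=c\cdot(\zeta\cup\zeta')\in\HH^2(\omega_P)=\CC .
\]
The associated linear map $W^\vee\to W$ is multiplication by $c$.

Suppose that $\pi\colon\widetilde P\to P$ is the blow-up of some distinct points at which $c$ vanishes. Then $c$ is a section of $\omega_{\widetilde P}^{-1}$. Since $R\pi_*\cO_{\widetilde P}=\cO_P$ and $R\pi_*\omega_{\widetilde P}=\omega_P$, the spaces $W$, $W^\vee$ and the form $Q_c$ may be computed on $\widetilde P$ by the same formulas.

\begin{lemma}\label{lem:W}
We have $\HH^0(\cV)=0$, and there is an $\SL_2$-equivariant isomorphism $W\simeq V_5$.
\end{lemma}

\begin{proof}
The bundles $E$ and $\fa$ are self-dual, stable of slope zero and of different ranks, so $\HH^0(\cV)=0$. From \eqref{eq:schwarz} we see that the only cohomology of $E(-1)$ is $\HH^1\simeq V_1$. By Serre duality the same holds for $E(-2)$. Take the symmetric square of \eqref{eq:schwarz} for $n=2$ and tensor it with $E(-1)$:
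\[
0\to V_2\otimes E(-2)\to\Sym^2V_2\otimes E(-1)\to\cV\to0 .
\]
In cohomology we get
\begin{equation}\label{eq:W}
0\to V_2\otimes V_1\to\Sym^2V_2\otimes V_1\to W\to0 .
\end{equation}
The first two terms are $V_3\oplus V_1$ and $V_5\oplus V_3\oplus V_1$, so $W\simeq V_5$.
\end{proof}

By Schur's lemma we may choose the isomorphism so that the surjection in \eqref{eq:W} is multiplication of binary forms. We then have $|W^\vee|=\PP V_5$.

\begin{lemma}\label{lem:secant}
Let $\widetilde P$ be the blow-up of $P$ at a point $b$, with exceptional curve $e$. Let $\fn\simeq\cO(2e-\ell)$ be the line subbundle of $\fa$ defined as in \eqref{eq:extension}. Then $\HH^1(E\otimes\fn\otimes\omega_{\widetilde P})$ injects into $W^\vee$, and its projectivization is the secant $N_b$.
\end{lemma}

\begin{proof}
The dual map is $\rho\colon W\to\HH^1(E\otimes\fn^{-1})$, induced by $\fa\to\fa/\fn^\perp=\fn^{-1}$. The bundle $\fn^\perp$ is an extension of $\cO$ by $\fn$. We have $\HH^2(E)=0$, and $\HH^2(E\otimes\fn)$ is dual to $\HH^0(E(-2\ell-e))=0$. Hence $\rho$ is surjective. Its target has dimension at least two, since
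\[
\chi(E\otimes\fn^{-1})=2\chi(\cO(\ell-2e))-c_2(E)=-2 .
\]
The subbundle $\cO(e)\subset\cT$ contains the section $b\in V_2$. So the sections $b\cdot V_2\subset\Sym^2V_2$ of $\fa(\ell)=\Sym^2\cT$ map to zero in $\fn^{-1}(\ell)=(\cT/\cO(e))^{\otimes2}$. By \eqref{eq:W}, the map $\rho$ kills $bV_2V_1=bV_3$. This subspace of $V_5$ has codimension two, so $\rho$ is the projection $V_5\to V_5/bV_3$.
\end{proof}

\begin{proposition}\label{prop:quadrics}
The map $c\mapsto Q_c$ is a non-zero multiple of the inverse of the isomorphism $\Psi$ of Lemma~\ref{lem:cubics}.
\end{proposition}

\begin{proof}
The map is $\SL_2$-equivariant and its source is $V_6\oplus V_2$, so its image lies in $I_R$. Suppose that $c(b)=0$ and compute $Q_c$ on the blow-up of $b$. The subbundle $E\otimes\fn$ of $\cV$ is isotropic, so the cup product vanishes on $\HH^1(E\otimes\fn\otimes\omega_{\widetilde P})$. By Lemma~\ref{lem:secant}, the quadric $Q_c$ contains $N_b$. Thus the endomorphism $c\mapsto\Psi(Q_c)$ preserves the hyperplane $\{c(b)=0\}$ for every $b\in P$. Every evaluation functional is then an eigenvector of its transpose. These functionals form a connected family which spans the dual space, so the endomorphism is a scalar.

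It remains to find one cubic with $Q_c\neq0$. Let $c$ define $D=Z\cup\lambda$, where $\lambda$ is a general line. The kernel of $Q_c$ is $\HH^0(\cV|_D)$. By Section~\ref{sec:schwarz}, the bundle $\cV|_Z$ is trivial. Also $E|_\lambda$ is trivial, so
\[
\cV|_\lambda\simeq\cO(1)^{\oplus2}\oplus\cO^{\oplus2}\oplus\cO(-1)^{\oplus2}.
\]
Let $z\in Z\cap\lambda$. A section of $\cV|_D$ which vanishes at $z$ vanishes on $Z$. It then vanishes at two points of $\lambda$, and hence everywhere. On the other hand, the sections of $\cV|_\lambda$ span only four dimensions of the fiber at $z$. So the kernel of $Q_c$ has dimension at most four, and $Q_c\ne0$.
\end{proof}

Now let $(Y,\fo,E)$ be a triple as in Proposition~\ref{prop:Z}. Define
\[
S(Y,\fo,E)=\{\zeta\cup\zeta=0\}\subset|\HH^1(\cV\otimes\omega_Y)| .
\]
This is the base locus of the quadrics $Q_c$ with $c\in\HH^0(\omega_Y^{-1})$. Let $M_i$ be the projectivized image of $\HH^1(E\otimes\fn_i\otimes\omega_Y)$.

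\begin{corollary}\label{cor:eight}
Let $\ell_j\in\fo$. There is a rational normal quintic $R_j'\subset S(Y,\fo,E)$ for which the $M_i$, $i\neq j$, are seven distinct secants. This configuration represents the point $(Y,\ell_j,E)$ of $\cB$, and the quadrics containing it cut out $S(Y,\fo,E)$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:instantons} we may identify the target of the contraction $\ell_j$ with $P$ in such a way that $E$ is the pullback of $E_Z$. By Proposition~\ref{prop:a}, the bundle $\fa$ is also pulled back from $P$, and the seven blown-up points give the subbundles $\fn_i$ with $i\neq j$. The sections of $\omega_Y^{-1}$ are the cubics through these points. Now apply Lemma~\ref{lem:secant}, Proposition~\ref{prop:quadrics} and Lemma~\ref{lem:cubics}.
\end{proof}

\subsection{Proofs of the main statements}

\begin{proof}[Proof of Theorems~\ref{thm:octad}, \ref{thm:moduli} and \ref{thm:reverse}]
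Let $S$ be a very general Nikulin surface. By Proposition~\ref{prop:marked}, the point $\beta(S,N_8)$ is a very general triple $(Y,\ell_8,E)$. Let $\fo=\{\ell_1,\dots,\ell_8\}$ be the octad of $\ell_8$. Lemma~\ref{lem:curves}(3) and Corollary~\ref{cor:eight} for $j=8$ identify $S$ with $S(Y,\fo,E)$, with $N_i=M_i$ for $i\le7$.

Now apply Corollary~\ref{cor:eight} for $j\le7$. It shows that $M_8$ is a line on $S$ different from $M_1,\dots,M_7$. By Lemma~\ref{lem:curves}(1) we have $M_8=N_8$. It also shows that $R_j'\cdot N_i=2$ for $i\neq j$, so $R_j'=R_j$ by Lemma~\ref{lem:curves}(2). Therefore
\begin{equation}\label{eq:main}
\beta(S,N_j)=(Y,\ell_j,E)\qquad\text{for }j=1,\dots,8 .
\end{equation}
Together with Lemma~\ref{lem:octads}(3), this proves Theorem~\ref{thm:octad}.

The left sides of \eqref{eq:main} form a fiber of $\cB\dashrightarrow\cF$, and the right sides form a fiber of $\cB\dashrightarrow\cZ$. These two dominant maps thus have the same very general fibers, so they induce a birational map between $\cF$ and $\cZ$. This proves Theorem~\ref{thm:moduli}. We have seen that its inverse is $(Y,\fo,E)\mapsto S(Y,\fo,E)$ and that the lines are the $M_i$, which is Theorem~\ref{thm:reverse}.
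\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fibration}]
By Lemma~\ref{lem:octads}(2) and Lemma~\ref{lem:squares}, the map sending $(A,q)$ to $(X,\theta_A,\sum q_i\otimes q_i)$ has degree two. Let $U'$ be a general five-dimensional space of conics. It maps the plane onto a projected Veronese surface, which lies on no quadric. So multiplication is an isomorphism from $\Sym^2U'$ to the $15$-dimensional space of quartics. A general Gram matrix of rank five is therefore equivalent to the pair consisting of the quartic and the span $U'$ of the $q_i$. The choices of $U'$ form the projective space $\PP\HH^0(\omega_X^{\otimes2})$. A general $X$ has no automorphisms, so the target of our map is birational to $\cS_3^+\times\PP^5$. The space $\cS_3^+$ is birational to the moduli space of genus three curves by Scorza's theorem \cite{DK}, and that space is rational \cite{Katsylo3}.

Fix a general $(X,\theta)$, an octad $\fo$ over $\theta$ and a contraction $\ell_8\in\fo$. By Lemma~\ref{lem:instantons}, the fiber of $\cF$ over $(X,\theta)$ is birational to the space $\PP^5$ of conics. Over an open set of conics we have a family of Nikulin surfaces carrying the relative divisor $R_8+N_1+\dots+N_7\in|L|$. The systems $|L|$ thus form the projectivization of a vector bundle of rank eight, whose total space is rational.

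This total space is birational to the fiber of $\cR_7$, because a general Nikulin surface has no automorphisms. Indeed, the eight points in \eqref{eq:main} are distinct, so an automorphism preserves $N_8$ and $R_8$. It then preserves seven general pairs of points on $R_8$. So it is the identity on $R_8$, and hence on $\PP^5$.
\end{proof}

\section{The double plane of a sum of five squares}

Let $(A,q)$ be very general, with triple $(Y,\fo,E)$ and Nikulin surface $S$. A section $c\in\HH^0(\omega_Y^{-1})$ is the equation of a line $\lambda$ in the plane of the quartic. The net of quadrics $Q_c$ is therefore parametrized by the dual plane, on which the sextic $\Delta_q$ is defined.

\subsection{The discriminant of the net}

\begin{lemma}\label{lem:sextic}
The sextic $\Delta_q$ is reduced. If $\lambda$ is a general point of one of its components, then $f|_\lambda$ has distinct roots. Moreover, after acting on $q$ by $\SO_5$, we have $u_4|_\lambda=q_5|_\lambda=0$.
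\end{lemma}

\begin{proof}
Consider the hypersurface $\det(BB^t)=0$ in the space of $3\times5$ matrices. Away from a subset of codimension at least two in that space, its points are the matrices of rank three whose row space has a one-dimensional radical. By Witt's theorem these form a single orbit of $\GL_3\times\SO_5$. The map $B\mapsto BB^t$ is a submersion at such matrices, so the hypersurface is irreducible and reduced.

Restriction of conics to a line is surjective. The divisor of pairs $(q,\lambda)$ with $\Delta_q(\lambda)=0$ is therefore a fiber bundle over the dual plane with irreducible and reduced fibers. Its fiber over a general $q$ is then reduced, and each component of this fiber meets any prescribed dense open subset of the divisor. On the orbit above, we can move the row space to $\{u_4=q_5=0\}$. Then $f|_\lambda=u_1u_2$, which has distinct roots on a dense open subset.
\end{proof}

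\begin{proposition}\label{prop:discriminant}
The sextics $\det Q_c$ and $\Delta_q$ agree up to a non-zero constant.
\end{proposition}

\begin{proof}
The surface $S$ is a smooth complete intersection, so a general $Q_c$ is smooth by Bertini's theorem. Since $\Delta_q$ is reduced, it suffices to show that $Q_c$ is singular when $\lambda=\{c=0\}$ is as in Lemma~\ref{lem:sextic}. Let $D\subset Y$ be the preimage of $\lambda$. It is the smooth genus one curve $w^2=u_1u_2$. The kernel of $Q_c$ is $\HH^0(\cV|_D)$, so we must find a non-zero section of $(E\otimes\fa)|_D$.

On $D$, the formulas \eqref{eq:plucker} give $s_1\wedge s_2=0$, $s_1\wedge s_3=w$ and $s_1\wedge s_4=u_1$. The $s_i$ generate $E(h)$. So $s_1|_D$ is non-zero and vanishes at the two ramification points $y_1,y_2$ above the roots of $u_1$. As $h|_D\equiv2y_2$, we obtain a non-zero map $\xi\to E|_D$, where $\xi=\cO_D(y_1-y_2)$ has order two.

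Since $\fa$ has no cohomology, neither does $\fa\otimes\omega_Y$, and hence $\HH^0(\fa|_D)=0$. So for a contraction $\pi$ in $\fo$, the restriction $\pi^*\cT|_D$ is simple of rank two and degree three. Such a bundle on a genus one curve is determined by its determinant \cite{Atiyah}, so it is isomorphic to its twist by $\xi$. As $\HH^0(\xi)=0$, this isomorphism gives a non-zero map $\xi\to\fa|_D$. The tensor product of the two maps is the required section.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:double_plane}]
We follow the classical argument for an intersection of three quadrics containing a line $N$. By Proposition~\ref{prop:discriminant}, the open part $y\neq0$ of the double plane parametrizes a smooth quadric of the net together with one of its two families of planes. Each family has a unique plane $\Pi$ containing $N$. The other quadrics of the net cut out on $\Pi$ the line $N$ together with two residual linear forms.

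These two forms are independent. Otherwise $S$ would contain $\Pi$, or contain a second line meeting $N$, or be tangent to $\Pi$ along $N$. The first is absurd, the second contradicts Lemma~\ref{lem:curves}(1), and the third contradicts $N^2=-2$. So the two forms define a point $x\in S$.

The point $x$ determines $\Pi$: it is the span of $N$ and $x$ if $x\notin N$, and the tangent plane of $S$ at $x$ if $x\in N$. By the independence just shown, $\Pi$ lies on only one quadric of the net. We have thus defined an injective morphism from a dense open part of the double plane to $S$. It is birational, and $S$ is minimal.
\end{proof}

\subsection{The Torelli theorem}

Let $A_\Lambda=\Lambda^\vee/\Lambda$ be the discriminant group, with its quadratic form with values in $\mathbb{Q}/2\ZZ$.

\begin{lemma}\label{lem:degree}
The period map $\cF\dashrightarrow\cK$ is dominant of degree at most $72$.
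\end{lemma}

\begin{proof}
The lattice $\Lambda^\perp$ has signature $(2,11)$ and contains a unimodular hyperbolic plane, so $\cK$ is irreducible of dimension $11$. It is therefore enough to bound the very general fibers of the period map.

We have $A_\Lambda=\ZZ/3\oplus\ZZ/4\oplus A_\fN$. The group $A_\fN\simeq(\ZZ/2)^6$ consists of the even subsets $I\subset\{1,\dots,8\}$ modulo complementation, and its form is $-|I|/2$. This form has $36$ zeros, and its orthogonal group is $\Or_6^+(\mathbb{F}_2)=S_8$. An isometry of the $2$-part of $A_\Lambda$ sends a generator $x$ of $\ZZ/4$ to $\pm x+v$, where $v\in A_\fN$ is a zero of the form. The stabilizer of $x$ is $\Or(A_\fN)$. Including the sign on $\ZZ/3$, we find
\[
|\Or(A_\Lambda)|\le2\cdot72\cdot8! .
\]

Fix a very general Hodge structure on $\Lambda^\perp$ in the image of the period map. For a Nikulin surface $S$ above it, choose a numbering of the lines and a Hodge isometry of $\Lambda^\perp$ with the transcendental lattice of $S$. The unimodular lattice $\HH^2(S,\ZZ)$ then determines an anti-isometry $A_\Lambda\to A_{\Lambda^\perp}$. The group $S_8\times\{\pm1\}$ changes our choices and acts freely on the set of anti-isometries. If two surfaces give the same anti-isometry, there is a Hodge isometry between their second cohomology groups which matches $L$ and the $N_i$. It matches the ample classes $H$, so the two Nikulin surfaces are isomorphic by the global Torelli theorem. The fiber thus has at most $|\Or(A_\Lambda)|/(2\cdot8!)\le72$ points.
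\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torelli}]
By Theorems~\ref{thm:moduli} and~\ref{thm:double_plane}, the period map factors as
\[
\cF\dashrightarrow\cG\dashrightarrow\cK .
\]
The first map has degree $72$ by Proposition~\ref{prop:Z}, and the composition has degree at most $72$ by Lemma~\ref{lem:degree}. So the second map is birational. The abstract surface $S$ determines its point in $\cK$, hence its point in $\cG$. The Nikulin structures on $S$, up to automorphisms, are the $72$ points of $\cF$ above this point.

It remains to show that $\cG$ is rational. The span of five general conics is the space of conics apolar to a smooth conic in the dual plane. The group $\GL_3$ is transitive on smooth dual conics, with stabilizer $\CC^\times\times\PGL_2$, and $\PGL_2$ acts on the span as on $V_4$. Since $\Sym^2V_4=V_8\oplus V_4\oplus V_0$, the space $\cG$ is birational to
\[
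|\Sym^2V_4|/\PGL_2\ \sim\ (V_8\oplus V_4)/\PGL_2 .
\]
The quotient of any linear representation of $\PGL_2$ is rational \cite{Katsylo2,BK}, and the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Atiyah} M.~F. Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. (3) \textbf{7} (1957), 414--452.

\bibitem{Barth} W.~Barth, \emph{Moduli of vector bundles on the projective plane}, Invent. Math. \textbf{42} (1977), 63--91.

\bibitem{BK} F.~A. Bogomolov and P.~I. Katsylo, \emph{Rationality of some quotient varieties}, Mat. Sb. \textbf{126} (1985), 584--589.

\bibitem{Bruin} N.~Bruin, \emph{The arithmetic of Prym varieties in genus 3}, Compos. Math. \textbf{144} (2008), 317--338.

\bibitem{BS} N.~Bruin and E.~C. Sert\"oz, \emph{Prym varieties of genus four curves}, Trans. Amer. Math. Soc. \textbf{373} (2020), 149--183.

\bibitem{Catanese} F.~Catanese, \emph{On the rationality of certain moduli spaces related to curves of genus 4}, Algebraic geometry (Ann Arbor, 1981), Lecture Notes in Math. 1008, Springer, 1983, 30--50.

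\bibitem{Dolgachev} I.~Dolgachev, \emph{Classical algebraic geometry: a modern view}, Cambridge University Press, 2012.

\bibitem{DK} I.~Dolgachev and V.~Kanev, \emph{Polar covariants of plane cubics and quartics}, Adv. Math. \textbf{98} (1993), 216--301.

\bibitem{DO} I.~Dolgachev and D.~Ortland, \emph{Point sets in projective spaces and theta functions}, Ast\'erisque \textbf{165} (1988).

\bibitem{FV12} G.~Farkas and A.~Verra, \emph{Moduli of theta-characteristics via Nikulin surfaces}, Math. Ann. \textbf{354} (2012), 465--496.

\bibitem{FV16} G.~Farkas and A.~Verra, \emph{Prym varieties and moduli of polarized Nikulin surfaces}, Adv. Math. \textbf{290} (2016), 314--328.

\bibitem{vGS} B.~van Geemen and A.~Sarti, \emph{Nikulin involutions on K3 surfaces}, Math. Z. \textbf{255} (2007), 731--753.

\bibitem{Katsylo2} P.~I. Katsylo, \emph{Rationality of fields of invariants of reducible representations of the group $\SL_2$}, Vestnik Moskov. Univ. Ser. I Mat. Mekh. (1984), no.~5, 77--79.

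\bibitem{Katsylo3} P.~I. Katsylo, \emph{Rationality of the moduli variety of curves of genus 3}, Comment. Math. Helv. \textbf{71} (1996), 507--524.

\bibitem{KLV} A.~L. Knutsen, M.~Lelli-Chiesa and A.~Verra, \emph{Moduli of non-standard Nikulin surfaces in low genus}, arXiv:1802.01201.

\bibitem{MN} C.~Madonna and V.~V. Nikulin, \emph{On a classical correspondence between K3 surfaces}, Proc. Steklov Inst. Math. \textbf{241} (2003), 120--153.

\bibitem{Mukai} S.~Mukai, \emph{Symplectic structure of the moduli space of sheaves on an abelian or K3 surface}, Invent. Math. \textbf{77} (1984), 101--116.

\bibitem{OSS} C.~Okonek, M.~Schneider and H.~Spindler, \emph{Vector bundles on complex projective spaces}, Birkh\"auser, 1980.

\bibitem{Schwarzenberger} R.~L.~E. Schwarzenberger, \emph{Vector bundles on the projective plane}, Proc. London Math. Soc. (3) \textbf{11} (1961), 623--640.

\bibitem{ST} R.~Sebastian and A.~Tripathi, \emph{Rank 2 Ulrich bundles on general double plane covers}, arXiv:2010.06290.

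\bibitem{Vacca} R.~Vacca, \emph{Ulrich bundles on double coverings of projective space}, arXiv:2507.09345.

\bibitem{Verra} A.~Verra, \emph{Geometry of genus 8 Nikulin surfaces and rationality of their moduli}, arXiv:1509.03364.

\end{thebibliography}

\end{document}
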